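# The spectrum of the scaling operators of Cantor measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $\Lambda$ and $p\Lambda$ are both spectra of a measure $\mu$, then $e^{2\pi i\lambda x}\mapsto e^{2\pi ip\lambda x}$ defines a unitary operator $U_p$ on $L^2(\mu)$. Jorgensen, Kornelson and Shuman asked for the spectrum of $U_5$ for the one-fourth Cantor measure. We show that it is the whole unit circle and that the density of states of $U_5$ is Lebesgue measure. The same holds for every Cantor measure with $q$ consecutive digits in a base $qr$, $r\ge2$, and every admissible integer $p\ne\pm1$. For an arbitrary Hadamard triple on the line whose canonical set is a spectrum, it holds for all but finitely many admissible $p$. The proof compares the rates of convergence of the two Fourier series, and factorizes the diagonal entries of $U_p^n$ at long runs of zero digits.

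**Contents.** 1. Introduction. 2. Setup and main results. 3. Rates of convergence. 4. Separated digits. 5. Comparison of the rates.

## 1. Introduction

A compactly supported probability measure $\mu$ on $\mathbb R$ is called *spectral* when $L^2(\mu)$ has an orthonormal basis of exponentials $e_\lambda(x)=e^{2\pi i\lambda x}$, $\lambda\in\Lambda$. The set of frequencies $\Lambda$ is then a *spectrum* of $\mu$. The subject goes back to Fuglede [F], and the first singular continuous examples are due to Jorgensen and Pedersen [JP]. They proved that the one-fourth Cantor measure $\mu_{1/4}$, the distribution of $\sum_{j\ge1}\pm4^{-j}$, has the spectrum
$$\Gamma=\Big\{\sum_{j=0}^{k}a_j4^j:\ a_j\in\{0,1\},\ k\ge0\Big\}.$$
Łaba and Wang [ŁW] extended the construction to Hadamard triples on the line.

A dilate of such a spectrum can be a spectrum again. Dutkay and Jorgensen [DJ, Proposition 5.1] showed that $5^k\Gamma$ is a spectrum of $\mu_{1/4}$ for every $k\geq 0$. The arithmetic question of which dilations are admissible has been studied ever since; see [DH], [W], [HWY] and their references.

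Each admissible dilation $p$ gives a unitary operator $U_pe_\gamma=e_{p\gamma}$. Jorgensen, Kornelson and Shuman introduced these operators for the Bernoulli convolutions $\mu_{1/2r}$ in [JKS1]. They called them *operator-fractals*, because $U_5$ is the orthogonal sum of the identity on the constants and infinitely many copies of $M_{e_1}U_5$, where $M_{e_1}$ is multiplication by $e_1$. The powers of $U_5$ are hard to follow. Since $5\Gamma\not\subset\Gamma$, every iteration requires a new infinite expansion, and $U_5^ne_\gamma$ is in general not $e_{5^n\gamma}$.

The problem of finding the operator spectrum $\sigma(U_5)$ is posed in [JKS2, Section 2] and again in [JKS3, Section 1]. The main theorem of [JKS2] states that $U_5$ fixes only the constants, and [JKS3] decomposes its scalar spectral measures. To our knowledge, $\sigma(U_5)$ has remained unknown.

In this paper we solve the problem, without using those two results. We show that *$\sigma(U_5)$ is the unit circle, and the density of states of $U_5$ is Lebesgue measure* (Corollary 2.6). In fact, *this holds for all Cantor measures with $q$ consecutive digits in a base $qr$, $r\geq2$, and all admissible $p\neq\pm1$* (Theorem 2.5). For a general Hadamard triple on the line whose canonical set is a spectrum, *it holds with at most finitely many exceptions $p$* (Theorem 2.7).

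The proof has two parts.

1. We attach to each self-similar spectrum the exponential rate at which the Fourier series of an exponential converges in $L^2(\mu)$. If $\Lambda$ has a better rate than $p\Lambda$, then $U_p$ maps a certain space of smooth functions onto a proper subspace of itself. Hence no power of $U_p$ is diagonal.
2. If two groups of digits of $\lambda$ are separated by a long run of zeros, then $\langle U_p^ne_\lambda,e_\lambda\rangle$ is nearly the product of the entries belonging to the two groups. A typical $\lambda$ has many such groups. So one entry of modulus less than $1$ forces almost all entries to be small.

It is known that dilation can spoil the convergence of Fourier series. Strichartz [S] proved uniform convergence for $\Gamma$, while Dutkay, Han and Sun [DHS] and Pan and Ai [PA] found divergence for certain dilates. What we need is a strict comparison in $L^2$ for every dilate. We obtain it from the transfer operator that was used to test completeness in [JP] and [ŁW]. As for the second part, the Fourier transform $\widehat\mu$ itself is estimated one non-zero digit at a time, uniformly in the gaps, in [DHL, Proposition 4.3]. The use of widely separated excitations to show that a spectrum is a semigroup is familiar from quantum field theory [H].

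Section 2 contains the notation and the precise statements. The two parts of the proof are carried out in Sections 3 and 4. In Section 5 we compare the rates of a spectrum and its dilates.

## 2. Setup and main results

Write $e(t)=e^{2\pi it}$, and let $\mathbb T$ be the unit circle. Fix an integer $b\ge2$ and a set $B\subset\mathbb Z$ with $0\in B$ and $\#B=q\ge2$. Let $\mu$ be the distribution of $\sum_{j\ge1}d_jb^{-j}$, where the $d_j$ are independent and uniform on $B$. Let $\mu_k$ be the distribution of the sum of the first $k$ terms. Then
$$\widehat\mu(t)=\int e_t\,d\mu=\prod_{j\ge1}m(b^{-j}t),\qquad m(t)=\frac1q\sum_{d\in B}e(dt),$$
and
$$\int F\,d\mu=\iint F(x+b^{-k}y)\,d\mu_k(x)\,d\mu(y). \tag{2.1}$$
Note that $b^kx\in\mathbb Z$ for $x\in\operatorname{supp}\mu_k$. Norms and inner products without a subscript are those of $L^2(\mu)$.

Let $L\subset\mathbb Z$ with $0\in L$ and $\#L=q$. The triple $(b,B,L)$ is a *Hadamard triple* if $m((l_1-l_2)/b)=0$ for all distinct $l_1,l_2\in L$. In this case put
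$$\Lambda_0=\{0\},\qquad\Lambda_k=L+bL+\dots+b^{k-1}L,\qquad\Lambda=\Lambda(L)=\bigcup_k\Lambda_k .$$
The elements of $L$ are distinct modulo $b$, so the digits of each $\lambda\in\Lambda$ are unique. The first digit at which two elements of $\Lambda_k$ differ shows that their exponentials are orthogonal in $L^2(\mu_k)$. By counting dimensions, $\Lambda_k$ is a spectrum of $\mu_k$. For $k=1$, Parseval's identity gives
$$\sum_{l\in L}\Big|m\Big(\frac{t+l}b\Big)\Big|^2=1\qquad(t\in\mathbb R). \tag{2.2}$$

**Definition 2.1.** We call $L$ a *spectral digit set* if $(b,B,L)$ is a Hadamard triple and $\Lambda(L)$ is a spectrum of $\mu$.

Let $L$ and $L'$ be spectral digit sets, and fix a bijection $l\mapsto l'$ between them with $0'=0$. Applied digit by digit, it gives a bijection $\lambda\mapsto\lambda'$ from $\Lambda=\Lambda(L)$ onto $\Lambda'=\Lambda(L')$. For $c\in\mathbb R$ define a unitary operator on $L^2(\mu)$ by
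$$V_ce_\lambda=e\big(c(\lambda'-\lambda)\big)\,e_{\lambda'}\qquad(\lambda\in\Lambda). \tag{2.3}$$
It depends only on $c$ modulo $1$. The parameter accounts for translations of the measure: for the translate of $\mu$ by $c$, the operator $e_\lambda\mapsto e_{\lambda'}$ is carried to $V_c$ by $f\mapsto f(\cdot+c)$.

**Example 2.2.** Let $L$ be a spectral digit set. Call a non-zero integer $p$ *admissible* if $p\Lambda$ is a spectrum of $\mu$. In that case $\sum_{\lambda\in\Lambda}|\widehat\mu(t+p\lambda)|^2\equiv1$. Splitting this sum by the first digit of $\lambda$ gives (2.2) for $pL$. Taking $t=-pl$ then shows that $(b,B,pL)$ is a Hadamard triple. So $L'=pL$ is a spectral digit set. With $l'=pl$, the operator $V_c$ is unitarily equivalent to the scaling operator $U_p$ of the translate of $\mu$ by $c$.

**Definition 2.3.** A unitary operator $V$ on $L^2(\mu)$ is *equidistributed* if
$$\lim_{K\to\infty}\ q^{-K}\sum_{\lambda\in\Lambda_K}\big|\langle V^ne_\lambda,e_\lambda\rangle\big|=0\qquad\text{for every }n\ge1 .$$

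Let $\nu_\lambda$ be the scalar spectral measure of $e_\lambda$, so that $\int z^n\,d\nu_\lambda=\langle V^ne_\lambda,e_\lambda\rangle$. The *density of states* of $V$ is the weak limit of $q^{-K}\sum_{\lambda\in\Lambda_K}\nu_\lambda$. If $V$ is equidistributed, this limit exists and is normalized Lebesgue measure. Every $\nu_\lambda$ is supported in the closed set $\sigma(V)$, so it follows that $\sigma(V)=\mathbb T$.

Let $H_k=\operatorname{span}\{e_\lambda:\lambda\in\Lambda_k\}$, and let $\Pi_k$ be the orthogonal projection onto $H_k$. Put
$$\tau_k(t)=\|(I-\Pi_k)e_{-t}\|^2=1-\sum_{\lambda\in\Lambda_k}|\widehat\mu(t+\lambda)|^2 .$$
The *rate* of $L$ is
$$\rho(L)=\inf\Big\{\kappa>0:\ \max_{|t|\le A}\tau_k(t)=O(\kappa^k)\text{ for every }A>0\Big\}.$$
The corresponding objects for $L'$ are written $\Lambda_k'$, $H_k'$, $\Pi_k'$ and $\tau_k'$. Our criterion is the following.

**Theorem 2.4.** *Let $L,L'$ be spectral digit sets with $\rho(L)\ne\rho(L')$. Then $V_c$ is equidistributed for every $c\in\mathbb R$. In particular, $\sigma(V_c)=\mathbb T$.*

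The main application is to consecutive digits, which we normalize as
$$b=qr,\qquad B=\{0,r,\dots,(q-1)r\},\qquad L=\{0,1,\dots,q-1\},\qquad q,r\ge2. \tag{2.4}$$
In this case $\Lambda(L)$ is a spectrum of $\mu$; see [DJ, Proposition 4.1] or [DHL].

**Theorem 2.5.** *Assume (2.4). Then $\rho(L)<\rho(L')$ for every spectral digit set $L'\neq L$ consisting of non-negative integers. Consequently, for every translate of $\mu$ and every admissible $p\neq\pm1$, the operator $U_p$ has spectrum $\mathbb T$ and its density of states is Lebesgue measure.*

The measure $\mu_{1/2r}$ of [JKS1] is the distribution of $\sum_{j\geq1}\pm(2r)^{-j}$, and its canonical spectrum is $\frac r2\Lambda(\{0,1\})$. The change of variable $x\mapsto rx/2$ turns it into a translate of the measure (2.4) with $q=2$. This gives the answer to the problem of [JKS2] and [JKS3].

**Corollary 2.6.** *For $\mu_{1/2r}$ with $r\ge2$, every operator-fractal $U_p$ with $p\ne\pm1$ has spectrum $\mathbb T$, and its density of states is Lebesgue measure. In particular, $\sigma(U_5)=\mathbb T$ on $L^2(\mu_{1/4})$.*

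The restriction on $p$ is necessary. Indeed $U_1$ is the identity, and $U_{-1}$ is the reflection $f(x)\mapsto f(-x)$, whose spectrum is $\{1,-1\}$.

For general digits we have two further results.

**Theorem 2.7.** *Let $L$ be any spectral digit set. There is $p_0$ such that, for every translate of $\mu$ and every admissible $p$ with $|p|\ge p_0$, the operator $U_p$ has spectrum $\mathbb T$ and its density of states is Lebesgue measure.*

**Theorem 2.8.** *Let $L,L'$ be any spectral digit sets, and suppose that $b^kc\equiv c\pmod 1$ for some $k\ge1$. Then $\sigma(V_c)$ is either $\mathbb T$ or a finite group of roots of unity.*

## 3. Rates of convergence

In Sections 3 and 4, the spectral digit sets $L$ and $L'$ are fixed, and $A_0=1+\max\{|l|:l\in L\cup L'\}$. Define the transfer operator
$$R_L\varphi(t)=\sum_{l\in L}\Big|m\Big(\frac{t+l}b\Big)\Big|^2\varphi\Big(\frac{t+l}b\Big).$$
By (2.2), $R_L^j\varphi(t)$ is a convex combination of the values $\varphi(b^{-j}(t+\lambda))$, $\lambda\in\Lambda_j$. Since $\Lambda_{k+1}=L+b\Lambda_k$ and $m$ is $1$-periodic, (2.2) also gives
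$$\tau_{k+1}=R_L\tau_k,\qquad\tau_0=1-|\widehat\mu|^2. \tag{3.1}$$

We have $|m(s)|<1$ for all small $s\ne0$, so $\tau_0(t)>0$ for $t\neq0$. Moreover $\tau_0(t)/t^2\to4\pi^2\operatorname{Var}(\mu)>0$ as $t\to0$. Hence
$$\tau_0(t)\asymp t^2\quad\text{on every compact interval.} \tag{3.2}$$

**Lemma 3.1.** *We have $\rho(L)<1$. If $\rho(L)<\kappa<1$, there are $C$ and $N$ such that*
$$\tau_k(t)\le C\kappa^k(1+|t|)^N\qquad(k\ge0,\ t\in\mathbb R).$$

**Proof.** The interval $I_0=[-A_0,A_0]$ is invariant under the maps $t\mapsto(t+l)/b$. The functions $(e_{-t}-1)/t$, $t\in I_0\setminus\{0\}$, form a relatively compact subset of $L^2(\mu)$. Since $\Pi_k1=1$ and $\Pi_k\to I$ strongly, $\tau_k(t)/t^2\to0$ uniformly on $I_0\setminus\{0\}$.

By (3.2), $\tau_{k_0}\le\tau_0/2$ on $I_0$ for some $k_0$. By (3.1), $\tau_{k+k_0}\le\tau_k/2$ on $I_0$ for all $k$. So $\max_{I_0}\tau_k$ decays exponentially.

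If $b^j\ge|t|$, then $b^{-j}(t+\lambda)\in I_0$ for all $\lambda\in\Lambda_j$. Hence
$$\tau_k(t)\le\max_{I_0}\tau_{k-j}\qquad(k\ge j).$$
This proves $\rho(L)<1$. It also gives $\tau_k(t)\le C\kappa^{k-j}$ with $C\geq1$, and that bound is trivial for $k<j$. Take $j=\lceil\log_b(1+|t|)\rceil$. $\square$

The next lemma passes from single exponentials to all of $H_j'$, with no loss depending on $j$. Put
$$\varepsilon_s=\sup\big\{\|(I-\Pi_{j+s})f\|:\ j\ge0,\ f\in H_j',\ \|f\|\le1\big\}.$$

**Lemma 3.2.** *If $\rho(L)<\kappa<1$, then $\varepsilon_s=O(\kappa^{s/2})$.*

**Proof.** Let $f=\sum_{\alpha\in\Lambda_j'}a_\alpha e_\alpha$ with $\|a\|_{\ell^2}\le1$. For $\lambda\in\Lambda_j$ and $y\in\mathbb R$ define
$$F_\lambda(y)=\int(f\,\overline{e_\lambda})(x+b^{-j}y)\,d\mu_j(x)=\sum_{\alpha\in\Lambda'_j}a_\alpha\,\widehat{\mu_j}(\alpha-\lambda)\,e\big((\alpha-\lambda)b^{-j}y\big).$$
By (2.1), $\langle f,e_{\lambda+b^j\gamma}\rangle=\langle F_\lambda,e_\gamma\rangle$ for $\gamma\in\Lambda$. Therefore
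$$\|(I-\Pi_{j+s})f\|^2=\sum_{\lambda\in\Lambda_j}\|(I-\Pi_s)F_\lambda\|^2. \tag{3.3}$$

The matrix $W=(\widehat{\mu_j}(\alpha-\lambda))_{\lambda,\alpha}$ is unitary, because $\Lambda_j$ and $\Lambda_j'$ are both spectra of $\mu_j$. The vector $F=(F_\lambda)$ can be written as
$$F(y)=D(-y)\,W\,D'(y)\,a,$$
where $D(y)$ and $D'(y)$ are diagonal with entries $e(\lambda b^{-j}y)$ and $e(\alpha b^{-j}y)$. Since $|\lambda|,|\alpha|\le A_0b^j$, the $n$-th derivative of $F$ has $\ell^2$-norm at most $(4\pi A_0)^n$ everywhere.

Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $\operatorname{supp}\mu$. By Fourier inversion and integration by parts,
$$\chi F=\int_{\mathbb R}G(t)\,e_{-t}\,dt,\qquad\|G(t)\|_{\ell^2}\le C_n(1+|t|)^{-n}\quad\text{for all }n,$$
where $C_n$ does not depend on $j$ or $f$. By (3.3) and Minkowski's inequality,
$$\|(I-\Pi_{j+s})f\|\le\int_{\mathbb R}\|G(t)\|_{\ell^2}\,\tau_s(t)^{1/2}\,dt .$$
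Lemma 3.1 bounds the right-hand side by $C\kappa^{s/2}$. $\square$

**Proposition 3.3.** *Suppose that $\rho(L)<\rho(L')$. Then for every $c\in\mathbb R$ and $n\ge1$ there is $\lambda\in\Lambda$ with $|\langle V_c^ne_\lambda,e_\lambda\rangle|<1$.*

**Proof.** Choose $\rho(L)<\kappa_0<\kappa<\rho(L')$. Then $\kappa<1$. Let $X$ be the Banach space of all $f\in L^2(\mu)$ for which
$$\|f\|_X=\|f\|+\sup_{k\ge0}\kappa^{-k/2}\|(I-\Pi_k)f\|<\infty ,$$
and define $X'$ in the same way with $\Pi_k'$. Since $V_c\Pi_k=\Pi_k'V_c$, we have $V_cX=X'$.

We first show that $X'\subset X$. Let $\|f\|_{X'}\le1$. Put $f_0=\Pi_0'f$ and $f_j=(\Pi_j'-\Pi_{j-1}')f$ for $j\geq1$. Then $f_j\in H_j'$ and $\|f_j\|\le\kappa^{(j-1)/2}$. By Lemma 3.2,
$$\|(I-\Pi_k)f\|\le\sum_{j=0}^k\varepsilon_{k-j}\|f_j\|+\|(I-\Pi_k')f\|\le C\sum_{j=0}^k\kappa_0^{(k-j)/2}\kappa^{j/2}+\kappa^{k/2}\le C'\kappa^{k/2}.$$
So $X'\subset X$, and the inclusion is bounded.

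Next we show that $X'\ne X$. Otherwise the two norms are equivalent, by the open mapping theorem. Since $\kappa>\rho(L)$, each set $\{e_{-t}:|t|\le A\}$ is bounded in $X$, and hence in $X'$. This gives $\rho(L')\le\kappa$, a contradiction.

Thus $V_c^nX\subset V_cX\subsetneq X$ for all $n\ge1$. If every diagonal entry of the unitary operator $V_c^n$ had modulus $1$, then $V_c^n$ would be diagonal in the basis $\{e_\lambda\}$. It would then map $X$ onto $X$, which is impossible. $\square$

## 4. Separated digits

By (2.1), the map $Sg(x)=g(bx)$ is isometric on trigonometric polynomials with integer frequencies. These are dense in $L^2(\mu)$, so $S$ extends to an isometry. We regard the elements of $H_k$ and $H'_k$ as trigonometric polynomials on $\mathbb R$. For $f,\tilde f\in H_k$ and $g,\tilde g\in L^2(\mu)$ we have
$$\langle f\cdot S^kg,\ \tilde f\cdot S^k\tilde g\rangle=\langle f,\tilde f\rangle\langle g,\tilde g\rangle, \tag{4.1}$$
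$$V_c(f\cdot S^kg)=V_cf\cdot S^kV_{b^kc}\,g. \tag{4.2}$$
For basis vectors these follow from $e_\alpha\cdot S^ke_\gamma=e_{\alpha+b^k\gamma}$ and (2.3). The general case follows by linearity and continuity.

Formula (4.2) cannot be iterated as it stands, because $V_cf$ need not belong to $H_k$. We therefore truncate after each step. The next lemma controls the resulting error.

**Lemma 4.1.** *There is a constant $C_0$ with the following property. If $j\le k$, and if $f\in H_j'$ and $\tilde f\in H_j$ have norm at most $1$, then*
$$\|(f-\tilde f)\cdot S^kg\|\le\big(\|f-\tilde f\|+C_0b^{j-k}\big)\|g\|\qquad(g\in L^2(\mu)).$$

**Proof.** Put $N(y)=\|(f-\tilde f)(\cdot+b^{-k}y)\|_{L^2(\mu_k)}$. By (2.1),
$$\|(f-\tilde f)\cdot S^kg\|^2=\int N^2|g|^2\,d\mu,\qquad\|f-\tilde f\|^2=\int N^2\,d\mu .$$
It therefore suffices to show that the oscillation of $N$ on $\operatorname{supp}\mu$ is at most $C_0b^{j-k}$.

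Write $f=\sum_{\alpha\in\Lambda_j'}a_\alpha e_\alpha$. These exponentials are orthonormal in $L^2(\mu_k)$, so
$$\|f(\cdot+b^{-k}y)-f\|_{L^2(\mu_k)}^2=\sum_\alpha|a_\alpha|^2\,|e(\alpha b^{-k}y)-1|^2\le\big(2\pi A_0b^{j-k}|y|\big)^2 .$$
The same bound holds for $\tilde f$. Since $\operatorname{supp}\mu$ is bounded, the lemma follows. $\square$

For fixed $n\ge1$ write
$$a_c(\lambda)=\langle V_c^ne_\lambda,e_\lambda\rangle .$$

**Proposition 4.2.** *For each $n\ge1$ there are numbers $\delta(s)$, tending to $0$ as $s\to\infty$, such that*
$$\big|a_c(\alpha+b^k\gamma)-a_c(\alpha)\,a_{b^kc}(\gamma)\big|\le\delta(s)$$
*for all $c\in\mathbb R$, $k\ge s$, $\alpha\in\Lambda_{k-s}$ and $\gamma\in\Lambda$.*

**Proof.** Let $h=\lfloor s/(n+1)\rfloor$ and $j_i=k-s+ih$ for $0\le i\le n$. Then $j_i\le k-h$. Define
$$f_0=e_\alpha,\qquad f_i=\Pi_{j_i}V_cf_{i-1},\qquad g_i=V_{b^kc}^{\,i}\,e_\gamma .$$
We have $f_i\in H_{j_i}$, $\|f_i\|\le1$ and $V_cf_{i-1}\in H'_{j_{i-1}}$. By the definition of $\varepsilon_h$, $\|V_cf_{i-1}-f_i\|\le\varepsilon_h$. Hence
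$$\|V_c^ne_\alpha-f_n\|\le n\varepsilon_h. \tag{4.3}$$

By (4.2) and Lemma 4.1 with $j=j_i$,
$$\|V_c(f_{i-1}\cdot S^kg_{i-1})-f_i\cdot S^kg_i\|=\|(V_cf_{i-1}-f_i)\cdot S^kg_i\|\le\varepsilon_h+C_0b^{-h}.$$
Since $V_c$ is unitary, these errors add up to
$$\|V_c^ne_{\alpha+b^k\gamma}-f_n\cdot S^kg_n\|\le n(\varepsilon_h+C_0b^{-h}). \tag{4.4}$$

Finally, (4.1) gives
$$\langle f_n\cdot S^kg_n,\ e_{\alpha+b^k\gamma}\rangle=\langle f_n,e_\alpha\rangle\,a_{b^kc}(\gamma).$$
By (4.3) and (4.4), we may take $\delta(s)=2n\varepsilon_h+nC_0b^{-h}$. This tends to $0$ by Lemmas 3.1 and 3.2. $\square$

**Proof of Theorem 2.4.** Interchanging $L$ and $L'$ replaces $V_c$ by $V_c^{-1}$, and
$$|\langle V_c^{-n}e_{\lambda'},e_{\lambda'}\rangle|=|\langle V_c^ne_\lambda,e_\lambda\rangle|.$$
So we may assume that $\rho(L)<\rho(L')$. Fix $n\ge1$.

The map $c\mapsto V_c$ is strongly continuous, so each $a_c(\lambda)$ is continuous in $c$. By Proposition 3.3, the open sets $\{c:|a_c(\lambda)|<1-1/i\}$, with $\lambda\in\Lambda$ and $i\ge2$, cover $\mathbb R/\mathbb Z$. By compactness there are $\ell\geq1$ and $\theta\in(0,1)$ such that for every $c$ we can choose
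$$\omega(c)\in\Lambda_\ell\quad\text{with}\quad|a_c(\omega(c))|\le\theta .$$

Now fix $c$ and integers $N,s\ge1$, and put $D=\ell+2s$. Let $\lambda=\sum_jl_jb^j\in\Lambda$. Call an index $i\ge0$ *marked* for $\lambda$ if the digits $l_j$ with $iD\le j<(i+1)D$ consist of $s$ zeros, then the $\ell$ digits of $\omega(b^{iD+s}c)$, then $s$ zeros. Put
$$E(k)=\Big|a_{b^kc}\Big(\sum_{j\ge k}l_jb^{j-k}\Big)\Big|\le1 .$$
Suppose that $i$ is marked and $k\le iD$. Applying Proposition 4.2 at the two runs of zeros, we get
$$E(k)\le E(iD+s)+\delta(s),\qquad E(iD+s)\le\theta\,E\big((i+1)D\big)+\delta(s).$$
If $\lambda$ has at least $N$ marked indices, we iterate these inequalities starting from $k=0$ and obtain
$$|a_c(\lambda)|=E(0)\le\theta^N+2N\delta(s).$$

For $\lambda$ uniformly distributed in $\Lambda_K$, the indices $i<\lfloor K/D\rfloor$ are marked independently, each with probability $q^{-D}$. So the proportion of $\lambda\in\Lambda_K$ with fewer than $N$ marked indices tends to $0$. Therefore
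$$\limsup_{K\to\infty}\ q^{-K}\sum_{\lambda\in\Lambda_K}|a_c(\lambda)|\le\theta^N+2N\delta(s).$$
Let $s\to\infty$ and then $N\to\infty$. $\square$

**Proof of Theorem 2.8.** Let $\alpha,\gamma\in\Lambda$, and let $k\to\infty$ through integers with $b^kc\equiv c\pmod1$. By Proposition 4.2, $\nu_{\alpha+b^k\gamma}$ converges weakly to the convolution $\nu_\alpha*\nu_\gamma$ on $\mathbb T$. Hence
$$\operatorname{supp}\nu_\alpha\cdot\operatorname{supp}\nu_\gamma=\operatorname{supp}(\nu_\alpha*\nu_\gamma)\subset\sigma(V_c).$$
The $e_\lambda$ form a basis, so the union of the sets $\operatorname{supp}\nu_\lambda$ is dense in $\sigma(V_c)$. Thus $\sigma(V_c)$ is a non-empty closed subsemigroup of $\mathbb T$, and hence a closed subgroup. $\square$

## 5. Comparison of the rates

Replacing a digit set by its negative replaces $\tau_k(t)$ by $\tau_k(-t)$. So it changes neither the rate nor the property of being a spectral digit set. For dilates it is therefore enough to consider $p>0$.

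We begin with consecutive digits, and assume (2.4) until the end of the proof of Theorem 2.5. Put $T=1/r\le1/2$ and
$$w(t)=|m(t/b)|^2=\frac{\sin^2\pi t}{q^2\sin^2(\pi t/q)},\qquad\text{so that}\qquad R_L\varphi(t)=\sum_{a=0}^{q-1}w(t+a)\,\varphi\Big(\frac{t+a}b\Big).$$
For an integer $M\ge2$, the function
$$\frac{\sin M\pi u}{\sin\pi u}=\sum_{j=0}^{M-1}\cos\big((M-1-2j)\pi u\big) \tag{5.1}$$
is positive and decreasing on $[0,1/M)$. In particular $w$ is decreasing on $[0,1]$. It is also even and $q$-periodic, and $w(t)\ge\sin^2(\pi t)/(\pi t)^2$.

**Lemma 5.1.** *There are $\rho_0>0$ and a continuous function $g$ on $J=[-T,T]$ such that $g(t)\asymp t^2$, $g$ is strictly increasing on $[0,T]$, and $R_Lg=\rho_0g$ on $J$. Moreover, $\rho(L)\le\rho_0$.*

**Proof.** For $t\in J$ and $a\in L$, the point $u_a=(t+a)/b$ lies in
$$J_0=\Big[-\frac Tb,\frac{T+q-1}b\Big]\subset(-T,T).$$
Let $v(u)=\sin^2(\pi u)/(q^2\sin^2(\pi ru))$. By (5.1), $v$ is smooth and positive on $(-T,T)$ and increasing on $[0,T)$. Since $ru_a=(t+a)/q$, we have
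$$w(t+a)\sin^2(\pi u_a)=\sin^2(\pi t)\,v(u_a). \tag{5.2}$$

Define $P\psi(t)=\sum_av(u_a)\psi(u_a)$, and let $\beta$ be a Lipschitz constant of $\log v$ on $J_0$. Let $\mathcal K$ be the set of positive functions $\psi\in C(J)$ that are non-decreasing on $[0,T]$ and satisfy
$$\psi(0)=1,\qquad\psi(t)\le e^{\beta|t-t'|}\psi(t')\quad(t,t'\in J).$$
This set is non-empty, convex and compact. For $\psi\in\mathcal K$, the function $P\psi$ is non-decreasing on $[0,T]$, and $\log P\psi$ has Lipschitz constant at most $2\beta/b\le\beta$. So $\psi\mapsto P\psi/P\psi(0)$ maps $\mathcal K$ continuously into itself.

By Schauder's fixed point theorem, $P\psi=\rho_0\psi$ for some $\psi\in\mathcal K$ and $\rho_0>0$. By (5.2), the function $g(t)=\sin^2(\pi t)\psi(t)$ has the stated properties.

By (3.2), $\tau_0\le Cg$ on $J$. Hence $\tau_k\le C\rho_0^kg$ on $J$. Since $(q-1)/(b-1)<T$, for each $A$ there is $j$ such that $b^{-j}(t+\lambda)\in J$ whenever $|t|\le A$ and $\lambda\in\Lambda_j$. Thus $\max_{|t|\le A}\tau_k(t)=O(\rho_0^k)$. $\square$

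The next lemma says that the probability vector $(w(t+a))_{a\in L}$ gives at least as much weight to the large digits at any $t\in[T,T+1]$ as it does at $t=T$.

**Lemma 5.2.** *For $1\le j\le q-1$ let $W_j(t)=\sum_{a=j}^{q-1}w(t+a)$. Then $W_j(t)\ge W_j(T)$ for $T\le t\le T+1$.*

**Proof.** The function $\phi(x)=\sin^{-2}(\pi x/q)$ is convex on $(0,q)$ and symmetric about $q/2$. For $0\le t\le1/2$,
$$W_j(t)=\frac{\sin^2\pi t}{q^2}\sum_{a=j}^{q-1}\phi(a+t).$$
If an index $a<q/2$ occurs in this sum, so does $q-a$. The two terms add up to $\phi(a+t)+\phi(a-t)$, which is non-decreasing in $t$ by convexity. Each remaining term has $a\ge q/2$ and is non-decreasing by itself. So $W_j$ is non-decreasing on $[0,1/2]$.

By (2.2) and the symmetries of $w$, we have $W_j(t)=1-W_{q-j}(1-t)$. So $W_j$ is non-decreasing on $[1/2,1]$ as well. This settles the case $T\le t\le1$.

Now let $t=1+s$ with $0\le s\le T$. Since $s\le1/2\le1-T$,
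$$W_{q-1}(t)=w(s)\ge w(1-T)=W_{q-1}(T).$$
For $j\le q-2$ we have $W_j(t)\ge w(s)+w(1-s)$. If $s\le1/3$, this is at least $w(1/3)\ge27/(4\pi^2)$. If $1/3\le s\le1/2$, it is at least
$$\frac3{4\pi^2}\Big(\frac1{s^2}+\frac1{(1-s)^2}\Big)\ge\frac6{\pi^2}.$$
In both cases $W_j(t)\ge6/\pi^2$. On the other hand,
$$W_j(T)\le1-w(T)\le1-w(1/2)\le1-\frac4{\pi^2}<\frac6{\pi^2}.\qquad\square$$

**Proof of Theorem 2.5.** The Hadamard condition means that $L'$ is a complete residue system modulo $q$. For $a\in L$, let $\tilde a$ be the element of $L'$ congruent to $a$. Then $\tilde a\ge a$ for all $a$. Since $L'\ne L$, we have $\tilde a_0\ge a_0+q$ for some $a_0$.

Define $G(t)=g(\min(t,T))$ for $t\ge0$, and put $\Phi=R_LG$. The function $G$ is non-decreasing and $w$ is $q$-periodic, so
$$R_{L'}G(t)=\sum_{a=0}^{q-1}w(t+a)\,G\Big(\frac{t+\tilde a}b\Big)\ge\Phi(t)\qquad(t\ge0). \tag{5.3}$$
We compare $R_{L'}G$ with $\rho_0G$ in two ranges.

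*Case (i): $0\le t\le T$.* Here $\Phi(t)=\rho_0G(t)$ by Lemma 5.1. Also $(t+\tilde a_0)/b\ge T$, while $(t+a_0)/b\le(T+q-1)/b<T$. Keeping the gain from the term $a_0$ in (5.3), we get
$$R_{L'}G(t)-\rho_0G(t)\ge\frac{\sin^2\pi t}{q^2}\Big(g(T)-g\Big(\frac{T+q-1}b\Big)\Big)\ge c_1G(t)$$
for some constant $c_1>0$.

*Case (ii): $t>T$.* Put $y_a=G((T+a)/b)$. These numbers increase with $a$. Since $(T+a)/b<T$, we have $G((t+a)/b)>y_a$ for every $a$. For $T<t\le T+1$, summation by parts and Lemma 5.2 give
$$\Phi(t)>\sum_{a=0}^{q-1}w(t+a)y_a=y_0+\sum_{j=1}^{q-1}W_j(t)(y_j-y_{j-1})\ge\Phi(T)=\rho_0G(t).$$
Moreover,
$$\Phi(t+1)-\Phi(t)=w(t)\Big(G\Big(\frac{t+q}b\Big)-G\Big(\frac tb\Big)\Big)\ge0 .$$
As $G$ is constant on $[T,\infty)$, it follows that $R_{L'}G(t)\ge\Phi(t)>\rho_0G(t)$ for all $t>T$.

Let $A=\max L'$. The interval $[0,A]$ is invariant under the maps $t\mapsto(t+l')/b$, $l'\in L'$. By the two cases and the compactness of $[T,A]$, there is $\kappa>\rho_0$ such that $R_{L'}G\ge\kappa G$ on $[0,A]$. By (3.2), $\tau_0'\ge c_2G$ on $[0,A]$ for some $c_2>0$. Hence $\tau_k'(T)\ge c_2\kappa^kG(T)$ for all $k$, and
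$$\rho(L')\ge\kappa>\rho_0\ge\rho(L).$$

In particular, $\rho(pL)>\rho(L)$ for every admissible $p\ne\pm1$. The statement about $U_p$ now follows from Theorem 2.4 and Example 2.2. $\square$

**Proof of Theorem 2.7.** By Lemma 3.1, $\rho(L)<1$. Fix $\gamma>0$ with $b^{-\gamma}>\rho(L)$. By Theorem 2.4, it suffices to show that $\rho(pL)\ge b^{-\gamma}$ for all large admissible $p$.

Choose $\eta\in(0,1/2]$ such that $|m(s)|<1$ for $0<|s|\le\eta$, and put
$$c_0=1-\max\{|m(s)|^2:\ \eta/b^2\le|s|\le\eta/b\}>0.$$
Neither number depends on $p$. Let $d(t)=\operatorname{dist}(t,p\mathbb Z)$, and define
$$G(t)=\begin{cases}d(t)^\gamma,&d(t)\ge\eta/b,\\0,&d(t)<\eta/b.\end{cases}$$
We claim that $R_{pL}G\ge b^{-\gamma}G$ on $\mathbb R$ as soon as $c_0(p/2)^\gamma\ge\eta^\gamma$. There is nothing to prove when $d(t)<\eta/b$.

Suppose that $d(t)\ge\eta$. For every $l\in L$ we have $d((t+pl)/b)\ge d(t)/b\ge\eta/b$. The claim follows from (2.2) for $pL$.

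Suppose that $\eta/b\le d(t)<\eta$. Write $t=pn+x$ with $n\in\mathbb Z$ and $|x|=d(t)$. At most one $l\in L$ satisfies $b\mid n+l$, and its weight is $|m(x/b)|^2\le1-c_0$. Every other $l$ has
$$d\Big(\frac{t+pl}b\Big)\ge\frac{p-\eta}b\ge\frac p{2b}\geq\frac\eta b.$$
Therefore $R_{pL}G(t)\ge c_0\big(p/(2b)\big)^\gamma\ge b^{-\gamma}\eta^\gamma\ge b^{-\gamma}G(t)$. This proves the claim.

Take $L'=pL$ and the invariant interval $[-A_0,A_0]$. The function $G$ is bounded and vanishes near $0$. So (3.2) gives $\tau_0'\ge c_3G$ on this interval, for some $c_3>0$. By (3.1) and the claim, $\tau_k'(\eta)\ge c_3b^{-\gamma k}\eta^\gamma$ for all $k$. Hence $\rho(pL)\ge b^{-\gamma}$. $\square$

**Remark 5.3.** These results determine the spectrum and the density of states, but not the spectral type. We do not know whether $U_5$ has continuous spectrum on the orthogonal complement of the constants. We also do not know whether $p_0=2$ always works in Theorem 2.7.
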